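\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HP}{{\mathbb H}}
\newcommand{\Mp}{{\mathbb M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ida}{{\mathfrak a}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\SL}{\operatorname{SL}(2,\Z)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\title{Jacobi Forms of Critical Weight and Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

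\maketitle

\begin{abstract}
\noindent
Skoruppa identified the Jacobi forms of critical weight with invariants
of Weil representations. He deduced that, in weight one, the forms with
character $\varepsilon^8$ are spanned by explicit theta series of
$\Q(\sqrt{-3})$ and those with character $\varepsilon^{16}$ vanish. We
give short proofs of these theorems. They rest on the fact that the
Fourier transform of a function supported on a lattice is periodic. No
representation is decomposed into irreducible parts, no general theorem
on invariants is used, and the theorem of Serre and Stark is proved on
the way rather than assumed.
(2020 Mathematics Subject Classification: 11F50, 11F27, 11F37)
\end{abstract}

\tableofcontents

\section{Introduction}

A Jacobi form whose index is a matrix of size $n$ has {\it critical
weight} if its weight is $\frac{n+1}2$. For scalar index this means
weight one. In \cite[Theorem~8]{Sko 08} Skoruppa expressed the spaces
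of such forms in terms of invariants of Weil representations. His main
application \cite[Theorems~11 and~12]{Sko 08} settled a conjecture
from the theory of theta blocks \cite{GSZ 19}: for every $N$, the space
$J_{1,N}(\varepsilon^8)$ is spanned by theta series $\vartheta_\rho$
attached to the Eisenstein integers $\rho$ of norm $N$, whereas
$J_{1,N}(\varepsilon^{16})=0$. In this article we prove all three
theorems by a shorter route.

The proof in \cite{Sko 08} has four main ingredients. The first is the
theorem of Serre and Stark \cite{Se-S 77}, which depends on a theory of
newforms of weight $\frac12$. The second is the decomposition of the
space of forms of weight $\frac12$ under the metaplectic group
\cite{Sko 85}. The third is a criterion for the existence of invariants
in rank at most two, obtained from the irreducible constituents of
local Weil representations and applied prime by prime with the help of
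Gauss sums. The fourth is the theorem of Nebe, Rains and Sloane
\cite[Theorem~5.5.7]{N-R-S 06} on the invariants defined by isotropic
self-dual subgroups. The last ingredient has since been proved in the
language of quadratic modules by Bieker \cite{Bi 21} and generalized by
M\"uller and Scheithauer \cite{M-S 22}. The later work on Jacobi forms
of weight one in \cite{C-D-H 17} and \cite{L-W 24} extends Skoruppa's
method to the groups $\Gamma_0(l)$.

We assume none of the four ingredients. Apart from textbook facts on
modular forms, theta series and quadratic fields, we quote only the
formula for the Hecke operator $T(p^2)$ and the existence of integral
bases for cusp forms of integral weight.

One observation is used twice. Suppose that a function and its Fourier
transform both live on a lattice. Then the function is periodic under
the dual lattice. If it stays periodic after multiplication by
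$\exp(2\pi iQ)$, for the quadratic form $Q$ in question, then $Q$ must
be integral on the dual lattice. On the real line this produces a basis
for the forms of weight $\frac12$. In an imaginary quadratic field we
apply it to the ideal generated by the support of an invariant, and it
shows at once that the discriminant is $-3$ and that the character is
$\varepsilon^8$. What then remains is an application of the Euclidean
algorithm.

Several steps have predecessors. Lemma~\ref{lem:classes}, and the idea
of playing bounded denominators against the factor $1/p$ in $T(p^2)$,
are in substance due to Serre and Stark; our version merely avoids
eigenforms. That a form supported on finitely many square classes is a
combination of theta series is a theorem of Vign\'eras \cite{Vi 77},
reproved by Bruinier \cite{Br 98}. Our argument for the precise
statement needed here is in the tradition of Hamburger's theorem as
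treated in \cite{K-M 58}, and the passage from Gaussians to Schwartz
functions is familiar from Fourier interpolation \cite{R-V 17}.
Lemma~\ref{lem:plane} is equivalent to the known description of the
invariants of a hyperbolic plane (see \cite{Bi 21}, \cite{Ze 21}). The
permutation model behind its proof is classical \cite{N-W 76} and is
recalled, for another purpose, in \cite{Sko 08}. Finally, ideals of
$\Q(\sqrt{-3})$ appear at the end of Skoruppa's proof, where they
enumerate self-dual subgroups. The saving in
section~\ref{sec:proofs} comes from introducing an ideal at the start,
before the field is known.

After a list of notations in section~\ref{sec:notation}, we collect in
section~\ref{sec:weil} the little that we need about Weil
representations. Section~\ref{sec:half} determines the modular forms of
weight $\frac12$. In section~\ref{sec:critical} we deduce the general
isomorphism (Theorem~\ref{thm:iso}) and state the results on weight one
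(Theorems~\ref{thm:vanishing} and~\ref{thm:quarks}). Their proof is
given in section~\ref{sec:proofs}.

\section{Notation}
\label{sec:notation}

We mostly keep the conventions of \cite{Sko 08}. Thus
$\e(X)=\exp(2\pi iX)$, $\e_k(X)=\e(X/k)$, $q=\e(\tau)$, $\zeta=\e(z)$
and $F[x]=x^tFx$. The variable $\tau$ lies in the upper half plane
$\HP$, and $v_p$ is the $p$-adic valuation.

\begin{list}{}{\labelwidth=62pt \leftmargin=70pt}
\item[$\Mp$]
The metaplectic group of pairs $(A,w)$ with $A=[a,b;c,d]$ in $\SL$ and
$w(\tau)^2=c\tau+d$. It is generated by $T=([1,1;0,1],1)$ and
$S=([0,-1;1,0],\sqrt\tau)$.
\item[$\Gamma(4m)^*$]
The normal subgroup of $\Mp$ formed by the pairs
$(A,\theta(A\tau)/\theta(\tau))$ with $A\in\Gamma(4m)$, where
$\theta=\sum_{r\in\Z}q^{r^2}$.
\item[$\varepsilon$]
The character of $\Mp$ by which Dedekind's $\eta$ transforms. One has
$\varepsilon^8(T)=\e(1/3)$ and $\varepsilon^8(S)=1$, and
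$\varepsilon^8$ is trivial on $\Gamma(12)^*$.
\item[$F$, $D_F$]
A positive definite symmetric half-integral matrix of size $n$, and the
group $\Z^n/2F\Z^n$. The {\it level} of $F$ is the common denominator
of the numbers $\frac14F^{-1}[y]$, $y\in\Z^n$. A positive integer $l$
is regarded as a matrix of size $1$ and level $4l$.
\item[$\phi|g$]
For $g=(A,w)$, in weight $k$ and index $F$, the function
$$
w(\tau)^{-2k}\,\e\Big(\frac{-cF[z]}{c\tau+d}\Big)\,
\phi\Big(A\tau,\frac z{c\tau+d}\Big),
$$
and similarly for functions of $\tau$ alone. Spaces of functions are
made into left modules by $g\cdot\phi=\phi|g^{-1}$.
\item[$\Inv(V)$]
The vectors of an $\Mp$-module $V$ which are fixed by $\Mp$.
\item[$J_{k,F}(\Gamma,V)$]
For $\Gamma$ of finite index in $\Mp$ and a finite dimensional
$\Gamma$-module $V$, the space of holomorphic
$\phi:\HP\times\C^n\to V$ such that $\phi|g=g\circ\phi$ for
$g\in\Gamma$, such that
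$\phi(\tau,z+\lambda\tau+\mu)\e(\tau F[\lambda]+2z^tF\lambda)
=\phi(\tau,z)$ for $\lambda,\mu\in\Z^n$, and such that every $\phi|g$
($g\in\Mp$) involves only terms $q^\nu\e(r^tz)$ with
$4\nu\ge F^{-1}[r]$. If $\Gamma=\Mp$ acts on $V=\C$ by
$\varepsilon^a$, we write $J_{k,F}(\varepsilon^a)$.
\item[$M_{\frac12}(\Gamma)$]
For $\Gamma\subset\Gamma_0(4)$, the modular forms on $\Gamma$ which
transform like $\theta$. Since $\Gamma(4m)^*$ is normal,
$M_{\frac12}(\Gamma(4m))$ is an $\Mp$-module.
\item[$\vartheta_{F,y}$]
For $y\in D_F$, the sum of $\e\big(\frac\tau4F^{-1}[r]+r^tz\big)$ over
all $r\in\Z^n$ in the class $y$.
\end{list}

\section{Theta Series and Weil Representations}
\label{sec:weil}

For fixed $\tau$ the $\vartheta_{F,y}$ are linearly independent
functions of $z$. In weight $\frac n2$ they obey the classical
transformation laws
\begin{equation}
\label{eq:theta}
\begin{split}
\vartheta_{F,y}|T&=\e\big(\tfrac14F^{-1}[y]\big)\,\vartheta_{F,y},\\
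\vartheta_{F,y}|S&=\e(-\tfrac n8)\,|D_F|^{-\frac12}
\sum_{y'\in D_F}\e\big(-\tfrac12y^tF^{-1}y'\big)\,\vartheta_{F,y'},
\end{split}
\end{equation}
and they are fixed by $\Gamma(4m)^*$ whenever the level of $F$ divides
$4m$ (see \cite{Kl 46}, \cite[Theorem~5.4]{Bo 00}). We denote their
span by $W(-F)$. By \eqref{eq:theta}, this left module is the Weil
representation of $\big(D_F,-\frac14F^{-1}[y]\big)$, with the
$\vartheta_{F,y}$ as its standard basis. For a positive integer $l$ we
let $W(-l)^+$ be the submodule of all
$\sum_x\lambda(x)\vartheta_{l,x}$ with even $\lambda$.

Let $M$ be a finite abelian group with a quadratic form $Q:M\to\Q/\Z$
whose bilinear form $B(v,w)=Q(v+w)-Q(v)-Q(w)$ is non-degenerate. The
Fourier transform of a function $f$ on $M$ is
\begin{equation}
\label{eq:finite}
\widehat f(v)=|M|^{-\frac12}\sum_{w\in M}f(w)\,\e(-B(v,w)).
\end{equation}
Applying it twice gives $f(-v)$.

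\begin{Lemma}
\label{lem:plane}
Let $M=(\Z/k)^2$ with $Q(a,b)=ab/k$. Suppose that $f$ and $\widehat f$
both vanish wherever $ab\not\equiv0\bmod k$. Then $f$ is a linear
combination of the characteristic functions of the subgroups
$U_t=\{(a,b):t\mid a,\ \frac kt\mid b\}$, where $t\mid k$.
\end{Lemma}

\begin{proof}
The function $f$ is determined by its partial Fourier transform
$$
g(a,c)=\sum_bf(a,b)\,\e_k(-bc)=\sum_b\widehat f(c,b)\,\e_k(ab).
$$
The first sum shows that $g(a,c+a)=g(a,c)$, and the second that
$g(a+c,c)=g(a,c)$. By the Euclidean algorithm, $g(a,c)$ depends only on
$\gcd(a,c,k)$. Hence $g$ is a linear combination of the characteristic
functions of the subgroups $tM$ with $t\mid k$. These are, up to the
factor $t$, the partial Fourier transforms of the characteristic
functions of the $U_t$.
\end{proof}

\section{Modular Forms of Weight $\frac12$}
\label{sec:half}

The following form of the Serre--Stark theorem is due to Skoruppa
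\cite{Sko 85}. We prove it directly.

\begin{Theorem}
\label{thm:half}
For every positive integer $m$, setting $z=0$ defines an isomorphism of
$\Mp$-modules
$$
\bigoplus_{\substack{l\mid m\\ m/l\text{ squarefree}}}W(-l)^+
\longrightarrow M_{\frac12}(\Gamma(4m)).
$$
\end{Theorem}

Let $L$ be divisible by $4$. The finite dimensional space
$M_{\frac12}(\Gamma_1(L))$ is the sum of the spaces
$M_{\frac12}(L,\psi)$ of forms on $\Gamma_0(L)$ with Dirichlet
character $\psi$. We quote two standard facts.
\begin{enumerate}
\item[(i)]
If $\sum c(\nu)q^\nu$ lies in $M_{\frac12}(L,\psi)$ and $p\nmid L$ is
prime, then this space also contains the series with coefficients
$$
c(p^2\nu)+\frac{\psi(p)}p\leg\nu p c(\nu)+\frac{\psi(p)^2}p\,c(\nu/p^2),
$$
where $c(\nu/p^2)=0$ unless $p^2\mid\nu$ \cite[Theorem~1.7]{Sh 73}.
\item[(ii)]
The cusp forms of a given integral weight $\ge2$ on $\Gamma_1(L)$ have
a basis in $\Z[[q]]$ \cite[Theorem~3.52]{Sh 71}.
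\end{enumerate}

\begin{Lemma}
\label{lem:classes}
Let $f=\sum c(\nu)q^\nu$ be in $M_{\frac12}(\Gamma_1(L))$, and let
$p\nmid L$ be prime. Then $c(\nu)=0$ for all $\nu>0$ with odd
$v_p(\nu)$.
\end{Lemma}

\begin{proof}
Apply (ii) to the cusp form $f\theta^3\eta^{24}$ and divide by
$\theta^3\eta^{24}\in q+q^2\Z[[q]]$. This shows that the coefficients
of any such $f$ lie in a finitely generated subgroup of $\C$.

Fix $\psi$. From each form in $M_{\frac12}(L,\psi)$ keep only the terms
with $\nu>0$ and $v_p(\nu)$ odd. The resulting series form a finite
dimensional space $H$, and we must show $H=0$. The middle term in (i)
vanishes for $p\mid\nu$, so $H$ is stable under
$$
R:\ \sum c(\nu)q^\nu\longmapsto
p\sum c(p^2\nu)q^\nu+\psi(p)^2\sum c(\nu)q^{p^2\nu}.
$$
Extend the $p$-adic absolute value to $\C$, and suppose $0\ne g\in H$.
The group generated by the coefficients of $g$ is generated by finitely
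many of them, so one coefficient has maximal absolute value. After
dividing by it, $g$ has coefficients in the valuation ring, and its
reduction $\overline g$ modulo the maximal ideal is nonzero and has no
constant term. The reduction of $R^jg$ is a nonzero multiple of
$\overline g\big(q^{p^{2j}}\big)$. These reductions have different
orders in $q$, so $g,Rg,R^2g,\dots$ are linearly independent. This
contradicts $\dim H<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The map is well defined and equivariant by section~\ref{sec:weil}. It
is injective, since an even function on $\Z/2l$ is determined by its
values at positive integers, and since the positive exponents $r^2/4l$
lie in different square classes for different $l$.

For surjectivity let $t$ run through the squarefree positive divisors
of $2m$, and put
$$
w_t=\sqrt{m/t},\qquad X_t=\tfrac1{2w_t}\Z,\qquad X=\bigcup_tX_t.
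$$
Like the square roots of distinct squarefree positive integers, the
$w_t$ are linearly independent over $\Q$. Let
$h\in M_{\frac12}(\Gamma(4m))$. Then $h(4m\tau)$ lies in
$M_{\frac12}(\Gamma_1(16m^2))$, so by Lemma~\ref{lem:classes} all
exponents of $h$ have the form $tr^2/4m$. The same holds for $h|S$.
Thus
$$
h(\tau)=\sum_xa(x)\e(x^2\tau),\qquad
(\tau/i)^{-\frac12}h(-1/\tau)=\sum_xb(x)\e(x^2\tau)
$$
with even functions $a,b$ on $\R$ which vanish outside $X$. Being
coefficients of modular forms, they grow at most polynomially.

For a Schwartz function $f$ on $\R$ put
$\widehat f(y)=\sqrt2\int f(x)\e(-2xy)\,dx$. Then
\begin{equation}
\label{eq:poisson}
\sum_xa(x)\widehat f(x)=\sum_xb(x)f(x).
\end{equation}
Indeed, for $f(x)=\e(x^2\tau)$ we have
$\widehat f(y)=(\tau/i)^{-\frac12}\e(-y^2/\tau)$, and
\eqref{eq:poisson} is the definition of $b$. Differentiation at
$\tau=i$ gives it for $x^je^{-2\pi x^2}$ with even $j$, and for odd $j$
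both sides vanish. The span of these functions, which is that of the
Hermite functions, is dense in the Schwartz space.

Let $j\ne0$ be an integer and $g$ a Schwartz function. The function
$f(x)=g(x)\prod_t\big(1-\e(2jw_tx)\big)$ vanishes on $X$. Its transform
is $\sum_I(-1)^{|I|}\widehat g(x-jw_I)$, where $I$ runs through all
sets of indices $t$ and $w_I=\sum_{t\in I}w_t$. Insert $f$ into
\eqref{eq:poisson}, with $\widehat g$ a narrow bump at a given point
$x$. Since $X$ is locally finite, we obtain
$$
\sum_I(-1)^{|I|}\,a(x+jw_I)=0\qquad(x\in\R).
$$
Now let $x\in X_t$, and suppose that $x$ and $x+jw_t$ are nonzero. If
$I$ contains some $t'\ne t$, then $x+jw_I$ has nonzero coordinates at
both $w_t$ and $w_{t'}$, and so does not lie in $X$. Only two terms
remain, and hence
\begin{equation}
\label{eq:period}
a(x+jw_t)=a(x)\qquad(x\in X_t,\ x\ne0,\ x+jw_t\ne0).
\end{equation}

Suppose that $a(x)\ne0$ for some positive $x\in X_t$. We may apply
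\eqref{eq:period} also to $h|T$, whose coefficients are $a(x)\e(x^2)$.
Comparison gives $2xw_t+w_t^2\in\Z$. As $2xw_t\in\Z$, it follows that
$l=w_t^2=m/t$ is an integer. Then \eqref{eq:period} says that
$a\big(r/(2\sqrt l)\big)=\lambda_l(r)$ for all integers $r\ne0$, with
an even function $\lambda_l$ on $\Z/2l$. Summing over the $l$ which
occur in this way, we see that
$$
h(\tau)-\sum_l\sum_{r\bmod2l}\lambda_l(r)\,\vartheta_{l,r}(\tau,0)
$$
is constant. It has weight $\frac12$, and is therefore zero.
\end{proof}

\section{Jacobi Forms of Critical Weight}
\label{sec:critical}

The general description \cite[Theorem~8]{Sko 08} is now a formal
consequence, just as in that article. Write
$\Ind_\Gamma^\Mp V=\bigoplus_{g\in\Mp/\Gamma}g\otimes V$, and let
$\operatorname{pr}$ be the projection onto the summand $1\otimes V=V$.

\begin{Theorem}
\label{thm:iso}
Let $F$ have size $n$ and level dividing $4m$. Let $\Gamma$ be a
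subgroup of $\Mp$ containing $\Gamma(4m)^*$, and let $V$ be a finite
dimensional $\Gamma$-module on which $\Gamma(4m)^*$ acts trivially.
Then $\vartheta\otimes\vartheta'\otimes w\mapsto
\vartheta(\tau,0)\,\vartheta'(\tau,z)\operatorname{pr}(w)$ induces an
isomorphism
$$
\bigoplus_{\substack{l\mid m\\ m/l\text{ squarefree}}}
\Inv\Big(W(-l)^+\otimes W(-F)\otimes\Ind_\Gamma^\Mp V\Big)
\longrightarrow J_{\frac{n+1}2,F}(\Gamma,V).
$$
\end{Theorem}

\begin{proof}
Let $\mathcal J=J_{\frac{n+1}2,F}(\Gamma(4m)^*,\C)$. The transformation
law under $\Z^n\times\Z^n$ is equivalent to the existence of an
expansion $\phi=\sum_yh_y(\tau)\vartheta_{F,y}$ with holomorphic $h_y$
(cf.~\cite[\S5]{E-Z 85}). The $\vartheta_{F,y}$ are independent and
fixed by $\Gamma(4m)^*$, and $\Mp$ preserves their span. So the other
two conditions defining $\mathcal J$ say that the $h_y$ are fixed by
$\Gamma(4m)^*$ in weight $\frac12$ and that no $h_y|g$ has a negative
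exponent. Thus multiplication is an isomorphism of $\Mp$-modules
$M_{\frac12}(\Gamma(4m))\otimes W(-F)\to\mathcal J$.

By definition $J_{\frac{n+1}2,F}(\Gamma,V)=(\mathcal J\otimes
V)^\Gamma$. The projection $\operatorname{pr}$ maps
$\Inv(\mathcal J\otimes\Ind_\Gamma^\Mp V)$ isomorphically onto this
space, the inverse being $\phi\mapsto\sum_{g\in\Mp/\Gamma}g\cdot\phi$.
Now insert Theorem~\ref{thm:half}.
\end{proof}

We turn to scalar index. Let $\OO$ be the ring of integers of
$\Q(\sqrt{-3})$, and write $\tr\beta=\beta+\overline\beta$. For
$\rho\in\OO$ put
$$
\vartheta_\rho=\sum_{\beta\in\OO}\leg{\tr\beta}3
q^{|\beta|^2/3}\,\zeta^{\tr(\beta\rho/\sqrt{-3})}.
$$
The next two statements are Theorems~11 and~12 of \cite{Sko 08}. The
case of the trivial character, first treated in
\cite[Satz~6.1]{Sko 85}, is covered by the same proof.

\begin{Theorem}
\label{thm:vanishing}
The spaces $J_{1,N}(\varepsilon^{16})$ and $J_{1,N}(\varepsilon^0)$ are
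zero for every positive integer $N$.
\end{Theorem}

\begin{Theorem}
\label{thm:quarks}
Let $N$ be a positive integer. The series $\vartheta_\rho$ with
$\rho\in\OO$ and $|\rho|^2=N$ belong to $J_{1,N}(\varepsilon^8)$ and
span it.
\end{Theorem}

\begin{Remark}
The link with theta blocks is the identity
$$
\vartheta_\rho=-\vartheta(\tau,az)\,\vartheta(\tau,bz)\,
\vartheta(\tau,(a+b)z)/\eta(\tau),
\qquad\rho=\tfrac{a-b+(a+b)\sqrt{-3}}2,
$$
where $\vartheta$ is Jacobi's odd theta function; see \cite{GSZ 19} and
the remark after Theorem~12 in \cite{Sko 08}. It plays no role in the
proof.
\end{Remark}

\section{Proofs}
\label{sec:proofs}

We first spell out Theorem~\ref{thm:iso} for the character
$\varepsilon^{8s}$, where $s\in\{0,1,-1\}$, taking $m=3N$. For a
positive integer $l$ equip the field $K=\Q(\sqrt{-N/l})$ with the forms
$Q(\alpha)=|\alpha|^2/N$ and
$B(\alpha,\beta)=\tr(\alpha\overline\beta)/N$. Denote by $P^\#$ the
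dual of a lattice $P\subset K$ with respect to $B$. On the lattice
$$
\Lambda=\Big\{\alpha=\tfrac12\big(y+x\sqrt{-N/l}\big):x,y\in\Z\Big\}
$$
we have $Q(\alpha)=\frac{x^2}{4l}+\frac{y^2}{4N}$ and $\tr\alpha=y$,
and $\Lambda/\Lambda^\#=D_l\times D_N$. A function $\lambda$ on
$\Lambda/\Lambda^\#$ will be viewed as a function on $K$ vanishing
outside $\Lambda$. It defines the series
$$
\phi_\lambda
=\sum_{x,y}\lambda(x,y)\,\vartheta_{l,x}(\tau,0)\,\vartheta_{N,y}(\tau,z)
=\sum_{\alpha\in K}\lambda(\alpha)\,q^{Q(\alpha)}\zeta^{\tr\alpha}.
$$
By \eqref{eq:theta}, the tensor
$\sum\lambda(x,y)\,\vartheta_{l,x}\otimes\vartheta_{N,y}$ is multiplied
by $\varepsilon^{8s}(g)$ under $|g$, for $g=T$ and $g=S$ respectively,
if and only if
\begin{gather}
\label{eq:T}
Q(\alpha)\in\tfrac s3+\Z\quad\text{whenever }\lambda(\alpha)\ne0,\\
\label{eq:S}
\widehat\lambda=i\lambda.
\end{gather}
Every solution $\lambda$ therefore yields an element $\phi_\lambda$ of
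$J_{1,N}(\varepsilon^{8s})$. By Theorem~\ref{thm:iso} these elements,
for varying $l$, span the space. Note that \eqref{eq:S} forces
$\lambda$ to be odd.

The Fourier transform in \eqref{eq:S} does not depend on $\Lambda$.
Namely, for $\alpha\in K$ put
\begin{equation}
\label{eq:intrinsic}
\widehat\lambda(\alpha)=\frac1{\vol P_0}\sum_{\beta\in K/P_0}
\lambda(\beta)\,\e(-B(\alpha,\beta)),
\end{equation}
where $P_0$ is any lattice of periods of the summand and $\vol P_0$ is
the square root of its Gram determinant for $B$. The value is unchanged
if $P_0$ is replaced by a sublattice, so it is independent of $P_0$. If
$P\supset P^\#$ and $\lambda$ is a function on $P/P^\#$, then
\eqref{eq:intrinsic} vanishes outside $P$. On $P$ it agrees with
\eqref{eq:finite}, because $\vol P^\#=|P/P^\#|^{\frac12}$.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $\lambda\ne0$ satisfy \eqref{eq:T} and \eqref{eq:S}. Let $\ida$ be
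the fractional ideal of $K$ generated by the support of $\lambda$, and
let $\Delta$ be the discriminant of $K$. By \eqref{eq:intrinsic}, every
$\beta\in\ida^\#$ is a period of $\widehat\lambda$, hence of $\lambda$.
Taking any $\alpha$ in the support, we get from \eqref{eq:T}
$$
Q(\beta)=Q(\alpha+\beta)-Q(\alpha)-B(\alpha,\beta)\in\Z.
$$
Now $\ida^\#$ is the ideal $N\big(\sqrt\Delta\,\overline\ida\big)^{-1}$,
and the norm of an ideal is the greatest common divisor of the norms of
its elements. Therefore
$$
k:=\frac{\Nm\ida^\#}N=\frac N{|\Delta|\Nm\ida}
$$
is a positive integer. Also $\ida^\#=k\sqrt\Delta\,\ida$.

Let $p$ be a prime which does not split in $K$. Choose $\alpha$ in the
support with minimal valuation at the unique prime ideal above $p$.
Then $v_p(\Nm\ida)=v_p(|\alpha|^2)$, that is,
$$
v_p(k\Delta)=-v_p\big(Q(\alpha)\big).
$$
By \eqref{eq:T} the right hand side equals $1$ if $p=3$ and $s\ne0$,
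and it is $\le0$ in all other cases. But $|\Delta|>1$, and no prime
divisor of $\Delta$ splits. Hence $\Delta=-3$, $s\ne0$, and all prime
divisors of $k$ split. In particular $k\equiv1\bmod3$.

Since $\OO$ is a principal ideal domain we can write $\ida=\gamma\OO$,
and then
\begin{equation}
\label{eq:gamma}
N=3k|\gamma|^2,\qquad Q(\gamma\beta)=|\beta|^2/3k.
\end{equation}
If $\gamma\beta$ is in the support, \eqref{eq:T} gives
$|\beta|^2\equiv ks\equiv s\bmod3$. As
$|\beta|^2\equiv(\tr\beta)^2\bmod3$, this excludes $s=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarks}]
We continue with the same $\lambda$, now for $s=1$. It is a function on
$\ida/\ida^\#\cong\OO/k\sqrt{-3}\,\OO$. As the primes dividing $k$
split, we have $k=\pi\overline\pi$ with coprime
$\pi,\overline\pi\in\OO$, and $\OO/\pi\OO=\Z/k$. By the Chinese
remainder theorem, the coordinates of $\gamma\beta$ defined by
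$$
u\equiv\tr\beta\bmod3,\qquad
a\equiv\beta\bmod\pi,\qquad
3b\equiv\overline\beta\bmod\pi
$$
identify $\ida/\ida^\#$ with $\Z/3\times(\Z/k)^2$. We have
$|\beta|^2\equiv ku^2+3ab$ both modulo $3$ and modulo $k$, so that
$$
Q(\gamma\beta)\equiv\frac{u^2}3+\frac{ab}k\mod\Z.
$$

By \eqref{eq:T}, the three functions $\lambda_u(a,b)=\lambda(u,a,b)$
vanish unless $ab\equiv0\bmod k$. So do their Fourier transforms on
$(\Z/k)^2$: on inverting the transform in the variable $u$, equation
\eqref{eq:S} expresses them as linear combinations of the $\lambda_u$.
By Lemma~\ref{lem:plane}, each $\lambda_u$ is a combination of the
characteristic functions of the $U_t$. In particular it is even. Since
$\lambda$ is odd, we get $\lambda_{-u}=-\lambda_u$, that is,
$\lambda_u=\leg u3\lambda_1$. Moreover, the $\beta$ with $(a,b)\in U_t$
form an ideal of index $k$ in $\OO$. Hence there are constants
$c_\kappa$ such that
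\begin{equation}
\label{eq:lambda}
\lambda(\gamma\beta)=\leg{\tr\beta}3\sum_{\kappa\mid\beta}c_\kappa
\qquad(\beta\in\OO),
\end{equation}
where $\kappa$ runs through pairwise non-associated elements of $\OO$
of norm $k$.

Since $3\nmid k$, we have $\kappa\equiv\pm1\bmod\sqrt{-3}$, and so
$\leg{\tr\kappa\beta}3=\pm\leg{\tr\beta}3$ with a sign depending only
on $\kappa$. Put $\rho_\kappa=\sqrt{-3}\,\gamma\kappa$. Then
\eqref{eq:gamma} and \eqref{eq:lambda} give
$$
|\rho_\kappa|^2=N,\qquad
\phi_\lambda=\sum_{c_\kappa\ne0}\pm c_\kappa\,\vartheta_{\rho_\kappa}.
$$
We must check that these $\rho_\kappa$ lie in $\OO$. For each unit
$\omega$, \eqref{eq:lambda} shows that
$\lambda(\gamma\kappa\omega)=\pm c_\kappa\ne0$. Thus
$\gamma\kappa\omega$ lies in $\Lambda$ and has integral trace. The
units generate $\OO$ additively, so $\gamma\kappa$ lies in the inverse
different $\frac1{\sqrt{-3}}\OO$, as required.

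Conversely, let $\rho\in\OO$ with $|\rho|^2=N$. Take $l=3N$ and
$P=\frac\rho{\sqrt{-3}}\OO$. Then
$P\subset\frac1{\sqrt{-3}}\OO\subset\Lambda$ and
$P^\#=\rho\OO\supset\Lambda^\#$. The map
$\rho\beta/\sqrt{-3}\mapsto u=\tr\beta\bmod3$ identifies $P/P^\#$ with
$(\Z/3,u^2/3)$. The function $\lambda(u)=\leg u3$ satisfies
\eqref{eq:T} with $s=1$, and it satisfies \eqref{eq:S} because
$$
\widehat\lambda(u)=\frac{\e_3(-2u)-\e_3(2u)}{\sqrt3}=i\leg u3.
$$
Hence $\vartheta_\rho=\phi_\lambda$ belongs to
$J_{1,N}(\varepsilon^8)$.
\end{proof}

\end{document}
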